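\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Nij}{\mathfrak{Nij}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\db}{\bar{\partial}}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{qun}{Question}

\title{The infimum of the Nijenhuis energy at bounded distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that on any closed symplectic manifold the $L^p$-norm of the Nijenhuis tensor, $1<p<\infty$, can be made arbitrarily small while distorting a given almost K\"ahler metric by a factor of at most $p$. This factor, measured on differential forms, is optimal on every closed symplectic manifold of dimension at least four. The construction inserts many small cones of angle just below $2\pi p$.
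\end{abstract}
\maketitle

\section{Introduction}
This paper determines how far one has to move an almost K\"ahler structure in order to make it nearly integrable. Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$ and let $\mJ$ be its space of smooth compatible almost complex structures. Each $J\in\mJ$ has a metric $g_J=\omega(\cdot,J\cdot)$ and a Nijenhuis tensor
\[N_J(V,W)=[JV,JW]-[V,W]-J[V,JW]-J[JV,W],\]
which vanishes exactly when $(g_J,J)$ is K\"ahler. Measuring $N_J$ with $g_J$, we set
\[\Nij_p(J)=\int_M|N_J|^p\omega^n.\]
The case $p=2$ is the \emph{Nijenhuis energy} of Blair and Ianus \cite{BI}.

Le and Wang \cite{LeWang} asked whether $\Nij_2$ can have positive infimum, and found that on the Kodaira--Thurston manifold it does not. Evans \cite{Ev} proved that the infimum is zero whenever $[\omega]$ is rational, and pointed out that his argument does not apply to $\Nij_{2n}$. Both constructions let the metric degenerate. The left-invariant structures of \cite{LeWang} leave every compact set, and in \cite{Ev} everything outside a neighbourhood of a Donaldson hypersurface is shrunk to a point.

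To measure degeneration, recall that at each point the eigenvalues of $g_J$ relative to $g_{J_0}$ come in pairs $\lambda_i,\lambda_i^{-1}$ with $\lambda_1,\dots,\lambda_n\geq1$. We call the function
\[D(J,J_0)=\lambda_1\cdots\lambda_n\]
the \emph{distortion}. At each point it is the least $D$ such that
\begin{equation}\label{dist}
D^{-1}|\alpha|^2_{g_{J_0}}\leq|\alpha|^2_{g_J}\leq D|\alpha|^2_{g_{J_0}}
\end{equation}
for forms $\alpha$ of all degrees. In particular it is submultiplicative, and $D^{-1}g_{J_0}\leq g_J\leq Dg_{J_0}$. Put
\[\mJ_K(J_0)=\{J\in\mJ: D(J,J_0)\leq K\text{ everywhere}\}.\]
\begin{qun}
For which $K$, if any, is the infimum of $\Nij_p$ over $\mJ_K(J_0)$ zero?
\end{qun}
It turns out that no degeneration is needed, and that the threshold is $K=p$.

\begin{thm}\label{flex}
Let $(M,\omega)$ be a closed symplectic manifold, $J_0\in\mJ$ and $1<p<\infty$. Then the infimum of $\Nij_p$ over $\mJ_p(J_0)$ is zero. More precisely, for each $\epsilon>0$ there is a $J\in\mJ_p(J_0)$ with $\Nij_p(J)<\epsilon$ such that $D(J,J_0)\leq1+\epsilon$ outside a set of volume less than $\epsilon$.
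\end{thm}

Recall that $(M,\omega)$ has the \emph{hard Lefschetz property} if multiplication by $[\omega]^{n-k}$ is injective on $H^k(M;\RR)$ for all $k\leq n$.

\begin{thm}\label{rigid}
Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n\geq4$ and let $1<p<\infty$. There is a $J_0\in\mJ$ such that
\[\inf_{\mJ_K(J_0)}\Nij_p>0\qquad\text{for every }1\leq K<p.\]
If the hard Lefschetz property fails, then this holds for every $J_0\in\mJ$.
\end{thm}

For $p=2$, Theorem \ref{flex} gives the theorem of \cite{Ev} with no hypothesis on $[\omega]$ and with an infimising sequence satisfying
\[\tfrac12\,g_{J_0}\leq g_J\leq2\,g_{J_0},\]
where $J_0$ is arbitrary. The diameter, the isoperimetric and Sobolev constants and the spectral gap therefore stay controlled along the sequence. The theorem also covers $\Nij_{2n}$. By H\"older's inequality it shows that $\Nij_1$ has infimum zero on every nonempty $C^0$-open subset of $\mJ$.

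Theorem \ref{flex} is proved by a local construction. On a thin cylinder in $\CC^n$, a definite part of $N_J$ can be moved towards a complex hyperplane by solving a $\db$-equation. Concentrating this part within distance $s$ of the hyperplane costs about $s^{2K-2p}$ if the transverse metric is a cone of angle $2\pi K$, and such a cone has distortion $K$. The map which flattens the cone is the radial stretching, familiar as the extremal example in Astala's theorem \cite{Ast}. We then iterate with a covering argument of the kind used in convex integration.

For Theorem \ref{rigid} we show that when $K<p$ the K\"ahler identities hold up to an error controlled by $\|N_J\|_p$. The hard Lefschetz property is known to follow when $N_J$ is small compared with the Laplacian of $g_J$; see Huang and Wang \cite{HW} and the references there. Here we have only an integral bound on $N_J$ and no control on derivatives of $g_J$. The exact threshold comes from the sharp $L^r$ bound for the Beurling--Ahlfors operator on forms, conjectured by Iwaniec and Martin \cite{IM}. Its planar case was recently proved by Agazzi, Astala, Ba\~nuelos et al.\ \cite{AAB}, who also announce the extension to forms. We include a proof of the version we need, without claiming it as new.

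We do not know whether vanishing of the infimum for some $K<p$ forces $M$ to be K\"ahler. Nor do we treat the restriction to constant Hermitian scalar curvature suggested in \cite{Ev}.

\section{Proof of Theorem \ref{flex}}
We may assume $n\geq2$, since $N_J=0$ on a surface. Fix $p\in(1,\infty)$. In this section volumes in $M$ are measured with $\omega^n$. We write $I$ and $\omega_0=\frac i2\sum dz_k\wedge d\bar z_k$ for the standard structures on $\CC^n$, and $\DD$ for the open unit disc in $\CC$, with area form $dA$.

\subsection{A cone in the plane}
\begin{lma}\label{cone}
For every $\rho\in(0,1)$ there are a number $K_0\in(1,p)$, a smooth real radial function $\phi$ supported in $\{|z|<\rho\}$ and a function $u\in C_c^\infty(\DD,\CC)$ such that $a=1+\phi_{z\bar z}$ and $f=1+u_{\bar z}$ have the following properties.
\begin{enumerate}[(a)]
\item $0<a\leq p$ and $\int_\DD|f|^pa\,dA\leq\rho$.
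\item For $t\in[0,1]$ let $a_t=1-t+ta$, and let $\psi_t$ be the radial diffeomorphism of $\CC$ with $\psi_t^*(a_t\,dA)=dA$. Then $D(\psi_t^*I,I)\leq K_0$.
\end{enumerate}
\end{lma}
\begin{proof}
Write $z=se^{i\vartheta}$. For large $T$ put
\[K_0=p-1/T,\qquad s_1=\rho/2,\qquad s_0=e^{-T}s_1.\]
Choose a smooth $\kappa:(0,\infty)\to[1,K_0]$ which equals $K_0$ on $[s_0,s_1]$ and equals $1$ outside a compact subset of $(0,\rho)$. Set
\[b(s)=\exp\Big(-2\int_s^\infty(\kappa(\sigma)-1)\frac{d\sigma}{\sigma}\Big),\qquad
\phi=\int_s^\infty2\sigma(1-b(\sigma))\,d\sigma.\]
Since $b$ is constant near $0$, the function $\phi$ is smooth on $\CC$. We have $0<b\leq1$ and $a=(s^2b)'/2s=\kappa b\in(0,p]$.

The disc of radius $s$ has $a_t\,dA$-area $\pi r^2$, where $r^2=s^2(1-t+tb)$. Thus $\psi_t(re^{i\vartheta})=se^{i\vartheta}$, and
\[\psi_t^*(a_t|dz|^2)=\kappa_t^{-1}dr^2+\kappa_tr^2d\vartheta^2,\qquad
\kappa_t=\frac sr\frac{dr}{ds}=\frac{1-t+t\kappa b}{1-t+tb}\in[1,K_0].\]
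This proves (b).

Choose a smooth radial $f_0:\CC\to[0,1]$ which vanishes for $s\leq\rho$, equals $1$ on a neighbourhood of $\{s\geq1\}$, and has $\int_\DD f_0\,dA\leq\rho/2$. The function $1/(Ts^2)$ has integral $2\pi$ over the annulus $s_0<s<s_1$. So there is a smooth radial $f_1$, supported in this annulus, with
\[0\leq f_1\leq\frac1{Ts^2},\qquad\int_\DD(f_0+f_1)\,dA=\pi.\]
Put $f=f_0+f_1$ and $u=z^{-1}\int_0^s2\sigma(f(\sigma)-1)\,d\sigma$. Then $u=-\bar z$ near $0$, $u$ has compact support in $\DD$, and $1+u_{\bar z}=f$. On the annulus,
\[a\leq p(s/s_1)^{2K_0-2}\leq pe^2(s/s_1)^{2p-2}.\]
Hence
\[\int_\DD f^pa\,dA\leq\rho/2+2\pi pe^2s_1^{2-2p}\,T^{1-p},\]
which is at most $\rho$ when $T$ is large.
\end{proof}

\subsection{Infinitesimal deformations}
Let $\Phi$ be a real function on $\CC^n$ for which $h_{k\bar l}=\delta_{kl}+\Phi_{k\bar l}$ is positive definite, and let $\omega_\Phi=\omega_0+\frac i2\partial\db\Phi$. We identify a matrix-valued function $\mu=(\mu^k_j)$ with the real endomorphism of $T\CC^n$ which sends $\partial_{\bar j}$ to $\sum_k\mu^k_j\partial_k$. These are the endomorphisms which anticommute with $I$. Call $\mu$ \emph{$\Phi$-symmetric} if
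\begin{equation}\label{sym}
\sum_k\big(h_{k\bar l}\mu^k_j-h_{k\bar j}\mu^k_l\big)=0\qquad\text{for all }l,j.
\end{equation}
This says that $\mu$ is self-adjoint for the K\"ahler metric. The $\omega_\Phi$-compatible almost complex structures are exactly the $Ie^\mu$ with $\mu$ $\Phi$-symmetric. Write
\[(\db\mu)^k_{ij}=\partial_{\bar i}\mu^k_j-\partial_{\bar j}\mu^k_i.\]
Let $|\cdot|_\Phi$ be the norm which $h$ induces on such tensors, so that for diagonal $h$
\[|\nu|_\Phi^2=\sum_k\sum_{i<j}\frac{h_{k\bar k}}{h_{i\bar i}h_{j\bar j}}|\nu^k_{ij}|^2.\]
We omit the subscript when $\Phi=0$.

Suppose that $J=Ie^A$, where $A=\delta\mu+O(\delta^2)$ in $C^1$ and $A$ is $\Phi$-symmetric. Since $J=e^{-A/2}Ie^{A/2}$, the bundle $T^{0,1}_J$ is spanned by the fields
\[V_j=e^{-A/2}\partial_{\bar j}=\partial_{\bar j}-\frac\delta2\sum_k\mu^k_j\partial_k+O(\delta^2).\]
The tensor $N_J$ is determined by
\[N_J(V_i,V_j)=-4[V_i,V_j]^{1,0}=2\delta\sum_k(\db\mu)^k_{ij}\partial_k+O(\delta^2).\]
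So there is a universal constant $c_0>0$ with
\begin{equation}\label{lin}
|N_J|=c_0\delta|\db\mu|_\Phi+O(\delta^2),
\end{equation}
where $N_J$ is measured with the metric $\omega_\Phi(\cdot,J\cdot)$.

Now let $\ell$ be a symmetric matrix whose entries are real-linear functions $\CC^n\to\CC$. Then $\nu=\db\ell$ is constant, and the symmetry of $\ell$ gives
\begin{equation}\label{cyc}
\nu^l_{mj}-\nu^j_{ml}=\nu^m_{lj}.
\end{equation}
\begin{lma}\label{rot}
There is a constant $c=c(n)\in(0,1)$ such that any such $\ell$ satisfies $|\nu^1_{12}|\geq c|\nu|$ after a unitary change of coordinates.
\end{lma}
\begin{proof}
Under unitary changes of coordinates, $\nu^k_{ij}$ transforms as a trilinear form $\nu(\partial_{\bar k},\partial_{\bar i},\partial_{\bar j})$, skew in its last two arguments. If $\nu(v,v,w)=0$ for all orthonormal $v,w$, then the same holds for all $v,w$. In that case $\nu$ is alternating, and \eqref{cyc} gives $3\nu=0$. The lemma follows by compactness of the unit sphere in the space of tensors satisfying \eqref{cyc}.
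\end{proof}
We call $\ell$ \emph{normalised} if $|\nu^1_{12}|\geq c|\nu|$, and we fix a number $\theta$ with
\[(1-c^2)^{p/2}<\theta<1.\]

\subsection{Moving the Nijenhuis tensor into the cone}
Write points of $\CC^n$ as $(z,w)$ with $z=z_1$ and $w\in\CC^{n-1}$. Let $B_R\subset\CC^{n-1}$ be the open ball of radius $R$.
\begin{lma}\label{cell}
For every $\eta>0$ there are a cylinder $\Omega=\DD\times B_R$, a compact set $Z\subset\Omega$, a function $\Phi$ as above supported in $Z$, and a diffeomorphism $\Psi$ equal to the identity outside $Z$, with the following properties.
\begin{enumerate}[(a)]
\item $\Psi^*\omega_\Phi=\omega_0$, $\ \max D(\Psi^*I,I)<p$ and $\vol Z\leq\eta\vol\Omega$.
\item For each normalised $\ell$, with $\nu=\db\ell$, there is a $\Phi$-symmetric $\mu$ which equals $\ell$ outside a compact subset of $\Omega$ and satisfies
\[\int_Z|\db\mu|_\Phi^p\,\omega_\Phi^n\leq\eta\int_\Omega|\nu|^p\omega_0^n,\qquad
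\int_{\Omega\setminus Z}|\db\mu|^p\omega_0^n\leq\theta\int_\Omega|\nu|^p\omega_0^n.\]
\end{enumerate}
\end{lma}
\begin{proof}
Take $\phi$ and $u$ from Lemma \ref{cone}. Take a smooth $\chi:\CC^{n-1}\to[0,1]$ with compact support in $B_1$ which equals $1$ on a slightly smaller ball. Put
\[\chi_R(w)=\chi(w/R),\qquad\Phi=\chi_R(w)\phi(z),\qquad Z=\{|z|\leq\rho\}\times\supp\chi_R.\]
We will choose $\rho$ first, then $\chi$, then $R$. The derivatives of $\chi_R$ of positive order tend uniformly to zero as $R\to\infty$. Therefore $h=\operatorname{diag}(1-\chi_R+\chi_Ra,1,\dots,1)+o(1)$ is uniformly positive for large $R$. Also $\vol Z\leq\rho^2\vol\Omega$.

\emph{The diffeomorphism.} Let $\Psi$ be given by Moser's argument for the straight path from $\omega_0$ to $\omega_\Phi$, using the primitive $\frac i4(\db-\partial)\Phi$. The Moser vector field is supported in $Z$ and is bounded independently of $R$.

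Consider any sequence $R_m\to\infty$ and any points $(z_m,w_m)$ of the corresponding cylinders. Pass to a subsequence along which $z_m$ converges and $\chi_{R_m}(w_m)\to t$. After translation by $w_m$, the potentials converge in $C^\infty_{\mathrm{loc}}$ to $t\phi(z)$. The Moser vector fields and their flows then converge to those of $t\phi(z)$. The limiting field is radial in the $z$-plane, so its time-one map is $\psi_t\times\mathrm{Id}$. Lemma \ref{cone}(b) now gives
\[\limsup_{R\to\infty}\ \max D(\Psi^*I,I)\leq K_0<p.\]
This proves (a) when $\rho^2\leq\eta$ and $R$ is large.

\emph{The deformation.} Let $\sigma$ be the symmetric matrix with
\[\sigma_{1j}=\sigma_{j1}=\chi_R\,(au-\phi_z)\,\nu^1_{1j}\qquad(j\geq2)\]
and all other entries zero. Put $\xi_l=\sum_m\Phi_m\ell^m_l$. Define $X$ and $\lambda$, both compactly supported in $\Omega$, by
\[\sum_kh_{k\bar l}X^k=\xi_l,\qquad\sum_kh_{k\bar l}\lambda^k_j=\sum_m\Phi_m\nu^l_{mj}+\sigma_{lj},\]
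and set
\[\mu^k_j=\ell^k_j+\partial_{\bar j}X^k+\lambda^k_j.\]
The three summands contribute to the left side of \eqref{sym} the terms
\[\partial_{\bar l}\xi_j-\partial_{\bar j}\xi_l-\sum_m\Phi_m\nu^m_{lj},\qquad
\partial_{\bar j}\xi_l-\partial_{\bar l}\xi_j,\qquad\sum_m\Phi_m\nu^m_{lj}.\]
Here we have used, in turn, the symmetry of $\ell$, the identity $\partial_{\bar j}h_{k\bar l}=\partial_{\bar l}h_{k\bar j}$, and \eqref{cyc}. The terms add up to zero, so $\mu$ is $\Phi$-symmetric. Moreover $\db\mu=\nu+\db\lambda$.

\emph{The estimates.} Let $\Omega'\subset\Omega$ be the interior of the set where $\chi_R=1$. There $h=\operatorname{diag}(a,1,\dots,1)$ and $\lambda$ depends only on $z$, with $\lambda^1_j=u\nu^1_{1j}$ and $\lambda^k_j=\phi_z\nu^k_{1j}$ for $j,k\geq2$. So for $i,j,k\geq2$,
\[(\db\mu)^k_{ij}=\nu^k_{ij},\quad(\db\mu)^1_{ij}=\nu^1_{ij},\quad
(\db\mu)^k_{1j}=a\nu^k_{1j},\quad(\db\mu)^1_{1j}=f\nu^1_{1j}.\]
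Let $\nu_{(m)}$ consist of the components of $\nu$ in which exactly $m$ of the three indices equal $1$. We obtain
\[|\db\mu|^2_\Phi=|\nu_{(0)}|^2+a|\nu_{(1)}|^2+|f|^2|\nu_{(2)}|^2,\qquad\omega_\Phi^n=a\,\omega_0^n\qquad\text{on }\Omega'.\]
On $\Omega'\cap Z$ this gives $|\db\mu|_\Phi\leq(\sqrt p+|f|)|\nu|$. On $\Omega'\setminus Z$ we have $a=1$, and since $\ell$ is normalised we get $|\db\mu|\leq(\sqrt{1-c^2}+|f|)|\nu|$. By Lemma \ref{cone}(a) and Minkowski's inequality, the contributions of $\Omega'$ to the two integrals in (b) are at most
\[o(1)\int_\Omega|\nu|^p\omega_0^n\qquad\text{and}\qquad\big((1-c^2)^{p/2}+o(1)\big)\int_\Omega|\nu|^p\omega_0^n\]
as $\rho\to0$, uniformly in $\chi$, $R$ and $\ell$. Fix $\rho\leq\sqrt\eta$ so that these two coefficients are strictly less than $\eta$ and $\theta$ respectively.

There is a constant $C$, depending on $\phi$ and $u$ but not on $\chi$ or $\ell$, such that for each $\chi$ and all large $R$
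\[|\nu+\db\lambda|_\Phi^p\,\omega_\Phi^n\leq C|\nu|^p\omega_0^n\qquad\text{on }\Omega.\]
This is because $\lambda$ is linear in $\nu$, $h$ is uniformly positive, and the derivatives of $\chi_R$ tend to zero. It remains to choose $\chi$ so that $\vol(\Omega\setminus\Omega')/\vol\Omega$ is small enough, and then to take $R$ large.
\end{proof}

\subsection{Lowering the energy on an open set}
In the next lemma it is important that $K$ does not depend on $J$, $U$ or $\tau$.
\begin{lma}\label{step}
For every $\eta>0$ there is a $K\in(1,p)$ with the following property. Given $J\in\mJ$, an open set $U\subset M$ and $\tau>0$, there are a compact set $Y\subset U$ and a $J'\in\mJ$, equal to $J$ outside a compact subset of $U$, such that
\begin{enumerate}[(a)]
\item $\vol Y\leq\eta\vol M$;
\item $D(J',J)\leq K$ on $Y$ and $D(J',J)\leq1+\tau$ outside $Y$;
\item $\int_Y|N_{J'}|^p\omega^n\leq\eta\int_U|N_J|^p\omega^n+\tau$;
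\item $\int_{U\setminus Y}|N_{J'}|^p\omega^n\leq\theta\int_U|N_J|^p\omega^n+\tau$.
\end{enumerate}
\end{lma}
\begin{proof}
Take $\Omega,Z,\Phi,\Psi$ from Lemma \ref{cell}, and choose $K$ strictly between $\max D(\Psi^*I,I)$ and $p$. Let $\beta$ be a smooth function equal to $0$ near $Z$ and to $1$ near $\partial\Omega$.

Around $x\in U$ choose Darboux coordinates centred at $x$ with $J(0)=I$. Write $J=Ie^A$ and let $\ell$ be the linear part of $A$. By Lemma \ref{rot} we may assume that $\ell$ is normalised. Let $\mu$ be given by Lemma \ref{cell}. For small $\delta$ and $y\in\overline\Omega$,
\[J(\delta y)=I\exp\big(\delta\ell(y)+Q_\delta(y)\big),\qquad\|Q_\delta\|_{C^1(\overline\Omega)}=O(\delta^2).\]
The matrix $\delta\mu+\beta Q_\delta$ is $\Phi$-symmetric, because $\Phi$ vanishes near $\supp\beta$. Thus
\[\Psi^*\big(I\exp(\delta\mu+\beta Q_\delta)\big)\]
is $\omega_0$-compatible, and it agrees with $J(\delta\,\cdot)$ near $\partial\Omega$. Pushing it forward by $y\mapsto\delta y$, we get an $\omega$-compatible structure $J'$ on the cell $P=\delta\overline\Omega\subset U$ which agrees with $J$ near $\partial P$. Put $Y_P=\delta Z$.

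We have $D(J',J)(\delta y)=D(\Psi^*I,I)(y)+O(\delta)$, so (b) holds on $P$, with $Y_P$ in place of $Y$, for small $\delta$. The dilation multiplies the norm of the Nijenhuis tensor by $\delta^{-1}$. Hence \eqref{lin} gives, uniformly in $y$,
\[|N_J|(\delta y)=c_0|\nu|+O(\delta),\qquad|N_{J'}|(\delta y)=c_0|\db\mu|_\Phi(\Psi(y))+O(\delta).\]
Put $\tau'=\tau/(2\vol M)$. Since $\Psi$ preserves $Z$ and $\Psi^*\omega_\Phi^n=\omega_0^n$, Lemma \ref{cell}(b) shows that for all small $\delta$
\begin{align*}
\int_{Y_P}|N_{J'}|^p\omega^n&\leq\eta\int_P|N_J|^p\omega^n+\tau'\vol P,\\
\int_{P\setminus Y_P}|N_{J'}|^p\omega^n&\leq\theta\int_P|N_J|^p\omega^n+\tau'\vol P.
\end{align*}

Every point of $U$ is the centre of arbitrarily small cells with these properties. For small $\delta$ the cell lies between the concentric $g_J$-balls of radii $\delta/2$ and $2(R+1)\delta$. By Vitali's covering theorem there are finitely many disjoint cells such that $|N_J|^p\omega^n$ has integral at most $\tau/2$ over the rest of $U$. Modify $J$ on each of these cells, let $Y$ be the union of the sets $Y_P$, and add up the inequalities.
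\end{proof}

\subsection{Completion of proof}
Let $E=\Nij_p(J_0)$ and $0<\epsilon<1$. Choose an integer $m\geq1$ and then $\eta>0$ with
\[\theta^mE<\epsilon/3,\qquad m\eta(E+1+\vol M)<\epsilon/3.\]
Let $K<p$ be given by Lemma \ref{step}, and choose $\tau>0$ with
\[2m\tau<\epsilon/3,\qquad(1+\tau)^m\leq\min(1+\epsilon,\,p/K).\]
Put $U_0=M$. For $i=1,\dots,m$ apply Lemma \ref{step} to $J_{i-1}$ and $U_{i-1}$, call the results $J_i$ and $Y_i$, and put $U_i=U_{i-1}\setminus Y_i$. By (d) and induction,
\[\int_{U_i}|N_{J_i}|^p\omega^n\leq\theta^iE+i\tau\leq E+1.\]
Since $J_m=J_i$ near $Y_i$, part (c) gives
\[\Nij_p(J_m)\leq\theta^mE+m\tau+m\big(\eta(E+1)+\tau\big)<\epsilon.\]
The sets $Y_i$ are disjoint, so by (b) we have $D(J_m,J_0)\leq K(1+\tau)^m\leq p$ everywhere. Outside $\bigcup Y_i$, which has volume less than $\epsilon$, we have $D(J_m,J_0)\leq1+\epsilon$. This proves Theorem \ref{flex}.\qed

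\section{Proof of Theorem \ref{rigid}}
Throughout this section
\[r=\frac{2p}{p-1}>2,\qquad\text{so that}\qquad\frac1p+\frac2r=1,\qquad r-1=\frac{p+1}{p-1}.\]
We also fix $s\in(2,r)$ so close to $r$ that $W^{1,s}\subset L^r$ in dimension $2n$. Lebesgue norms are taken with the Riemannian volume, and $\Delta=dd^*+d^*d$.

\subsection{The Beurling--Ahlfors operator}
On a flat torus, let $\Pi$ be the $L^2$-orthogonal projection of $k$-forms onto exact forms, and let $S=2\Pi-1$. This is an isometric involution of $L^2$. It preserves the space of smooth forms whose coefficients have mean zero.

See \cite{IM,AAB} for the origin of the next lemma. In its proof, the passage from \eqref{level} to the $L^r$ bound follows Burkholder \cite{Bur} and Baernstein and Montgomery-Smith \cite{BM}. Splitting a function by an obstacle problem is the method of partial balayage, which is applied to Riesz transforms in \cite{OSS}.
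\begin{lma}\label{BA}
If $f$ is a smooth form of mean zero on a flat torus, then $\|Sf\|_r\leq(r-1)\|f\|_r$.
\end{lma}
\begin{proof}
For $x,y\geq0$ let $F(x,y)=y^2-(x-1)^2$ if $x+y>1$, and $F(x,y)=0$ otherwise. Note that $F\geq y^2-(x-1)^2$ everywhere, and that $F\geq0$ when $x\leq1$. We claim that
\begin{equation}\label{level}
\int F(|f|,|Sf|)\geq0.
\end{equation}

The convex functional $\int\frac12|\nabla u|^2+|u|-\langle f,u\rangle$ is coercive on $k$-forms of class $W^{1,2}$, by Poincar\'e's inequality. Let $u$ be a minimiser and let $V=\{u\neq0\}$. Minimality shows that the distribution $h=f-\Delta u$ satisfies $|\int\langle h,v\rangle|\leq\|v\|_1$ for all test forms $v$. So $h$ is a measurable form with $|h|\leq1$, and $u\in W^{2,2}$. Varying $u$ by scalar multiples gives $\int\langle h,u\rangle=\int|u|$, so $h=u/|u|$ almost everywhere on $V$.

The second derivatives of $u$ vanish almost everywhere outside $V$. Since $f-h=\Delta u$ and $Sf-Sh=(dd^*-d^*d)u$, we have $f=h$ and $Sf=Sh$ almost everywhere outside $V$. As $S$ is an isometry, it follows that
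\[\int_V\big(|Sf|^2-|f|^2\big)=\int_V\big(|Sh|^2-|h|^2\big)\geq-\int_V1.\]
Outside $V$ we have $|f|\leq1$, so $F(|f|,|Sf|)\geq0$ there. Therefore
\begin{align*}
\int F(|f|,|Sf|)&\geq\int_V\big(|Sf|^2-|f|^2+2|f|-1\big)\geq2\int_V(|f|-1)\\
&\geq2\int_V\langle f-h,h\rangle=2\lim_{\delta\downarrow0}\int\Big\langle\Delta u,\frac u{\sqrt{|u|^2+\delta}}\Big\rangle.
\end{align*}
The last integral is nonnegative by integration by parts, because $u\mapsto u/\sqrt{|u|^2+\delta}$ is the gradient of a convex function. This proves \eqref{level}.

A direct calculation gives
\[\int_0^\infty t^{r-1}F(x/t,y/t)\,dt=\frac{2\big((r-1)y-x\big)(x+y)^{r-1}}{r(r-1)(r-2)},\]
and the integral of the absolute value is $O((x+y)^r)$. Burkholder's elementary inequality \cite{Bur} states that for $r\geq2$ and $x,y\geq0$,
\[(r-1)^ry^r-x^r\geq r(1-1/r)^{r-1}\big((r-1)y-x\big)(x+y)^{r-1}.\]
Applying \eqref{level} to $f/t$ and integrating against $t^{r-1}dt$, we conclude that $\|f\|_r\leq(r-1)\|Sf\|_r$. Now replace $f$ by $Sf$.
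\end{proof}
Subtracting the mean, we get for every smooth form $f$ on the torus
\begin{equation}\label{BA2}
\|Sf\|_r\leq(r-1)\|f\|_r+C\|f\|_1.
\end{equation}

\subsection{Hodge theory at bounded distortion}
Fix $J_0\in\mJ$, $1\leq K<p$ and $t>0$, and let $J\in\mJ_K(J_0)$. From now on constants $C$ may depend on $M,\omega,J_0,K,p,t$, but \emph{not on $J$}. Unless we say otherwise, forms on $M$ are smooth, and norms and adjoints refer to $g_J$. The next lemma is an estimate of Meyers type \cite{Mey}, obtained from the bound on $S$ in the manner of \cite{IM}. It is the only place where we use $K<p$.

\begin{lma}\label{meyers}
If $E$ is a closed $k$-form and $B$ is a coclosed $k$-form on $M$, then
\[\|E\|_r\leq C\big(\|E+B\|_r+\|E\|_2\big).\]
\end{lma}
\begin{proof}
Choose $K'\in(K,p)$ and put $q=(K'-1)/(K'+1)$, so that $q(r-1)<1$. Cover $M$ by finitely many Darboux balls on which $D(J_0,I)\leq K'/K$, and take a subordinate partition of unity. Let $\chi$ be one of its members. Regard the corresponding ball as a subset of a flat torus, and use flat norms and adjoints until the last step.

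By \eqref{dist}, the $g_J$-inner product on $k$-forms is $\langle A\cdot,\cdot\rangle$, where $A$ is symmetric and $1/K'\leq A\leq K'$. Hence
\begin{equation}\label{belt}
|(1-A)E|\leq q\,|(1+A)E|.
\end{equation}
The two metrics have the same volume form, so $AB$ is coclosed for the flat metric. Put $e=\chi E$ and $b=\chi AB$. Then $|de|\leq C|E|$ and $|d^*b|\leq C|B|$. The $L^s$ elliptic estimate for $d+d^*$ on the torus and the Sobolev inequality give
\[\|(1-\Pi)e\|_r+\|\Pi b\|_r\leq C(\|E\|_s+\|B\|_s).\]
Since $e-b=S(e+b)+2(1-\Pi)e-2\Pi b$, we deduce from \eqref{BA2} that
\[\|e-b\|_r\leq(r-1)\|e+b\|_r+C(\|E\|_s+\|B\|_s).\]
Now $e\pm b=\chi(1\mp A)E\pm\chi A(E+B)$, so \eqref{belt} yields
\[\big(1-q(r-1)\big)\|\chi(1+A)E\|_r\leq C\big(\|E+B\|_r+\|E\|_s\big).\]
Summing over the partition of unity, we get $\|E\|_r\leq C(\|E+B\|_r+\|E\|_s)$ on $M$. Finally we use the interpolation inequality
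\begin{equation}\label{interp}
\|\cdot\|_s\leq\delta\|\cdot\|_r+C_\delta\|\cdot\|_2
\end{equation}
with $\delta$ small.
\end{proof}

Let $G=(1+t^2\Delta)^{-1}$. It is self-adjoint and commutes with $d$ and $d^*$. By the spectral theorem, the operators $G$, $t\,dG$ and $t\,d^*G$ have norm at most $1$ on $L^2$.
\begin{lma}\label{res}
For every $k$-form $v$ we have $\|Gv\|_r+\|dGv\|_r+\|d^*Gv\|_r\leq C\|v\|_r$.
\end{lma}
\begin{proof}
Apply Lemma \ref{meyers} first with $E$ the exact part of $v$ and $B=v-E$, and then with $E=-B$ the harmonic part of $v$. This shows that the three projections of the Hodge decomposition for $g_J$ have norm at most $C$ on $L^r$.

Given a form $u$, let $u_0$ be the $g_{J_0}$-coexact form with $du_0=du$. Elliptic theory for the fixed metric $g_{J_0}$ gives $\|u_0\|_r\leq C\|du\|_s$. The forms $u$ and $u_0$ differ by a closed form, so they have the same $g_J$-coexact part, and its $L^r$-norm is at most $C\|du\|_s$. The same argument applied to $*u$ bounds the exact part of $u$. Thus
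\begin{equation}\label{gaff}
\|u\|_r\leq C\big(\|du\|_s+\|d^*u\|_s+\|u\|_2\big).
\end{equation}

Now let $u=Gv$. The $L^2$-norms of $u$, $du$ and $d^*u$ are at most $C\|v\|_r$. The forms $d^*du$ and $dd^*u$ are Hodge components of $\Delta u=t^{-2}(v-u)$. Applying \eqref{gaff} to $du$ and $d^*u$, and then to $u$, we find
\[\|du\|_r+\|d^*u\|_r\leq C\big(\|v\|_r+\|u\|_r\big)\leq C\big(\|v\|_r+\|du\|_s+\|d^*u\|_s\big).\]
By \eqref{interp} the left side is at most $C\|v\|_r$, and then \eqref{gaff} bounds $\|u\|_r$.
\end{proof}

\subsection{An approximate Lefschetz theorem}
Let $L$ denote wedge product with $\omega$. Fix $k\leq n$ and put $j=n-k$. For $k$-forms $\alpha,\beta$ and a $(2n-k-1)$-form $\zeta$, define
\begin{align*}
\mE_t(\alpha,\beta,\zeta)={}&\big(t^{-1}\|\zeta\|+\|L^j\alpha-d\zeta\|\big)\|\beta\|\\
&+t\big(\|\alpha\|\,\|L^jd\beta\|+\|d\alpha\|\,\|L^j\beta\|\big),
\end{align*}
where $\|\cdot\|$, with no subscript, is the $L^2$-norm of the fixed metric $g_{J_0}$.
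\begin{lma}\label{lef}
There is a constant $C$, depending also on $\alpha$ and $\beta$, such that every $J\in\mJ_K(J_0)$ satisfies
\[\Big|\int_M\alpha\wedge L^j\beta\Big|\leq K\mE_t(\alpha,\beta,\zeta)+C\|N_J\|_p.\]
\end{lma}
\begin{proof}
Decompose $d=d^{2,-1}+\partial+\db+d^{-1,2}$ by $J$-bidegree. The two outer terms are algebraic operators, linear in $N_J$. On an almost K\"ahler manifold one has the identity \cite[Proposition 3.1]{CW}
\[[L,d^*]=i\big(d^{2,-1}-\partial+\db-d^{-1,2}\big).\]
Let $W$ act on forms of type $(a,b)$ as multiplication by $i(a-b)$. Then $[W,d]=i(3d^{2,-1}+\partial-\db-3d^{-1,2})$, so
\[[L,d^*]=T-[W,d],\qquad T=4i\big(d^{2,-1}-d^{-1,2}\big),\qquad|T|\leq C|N_J|.\]
Since $d$ commutes with $L$ and anticommutes with $[W,d]$, we get $[L,\Delta]=dT+Td$. Hence $[L,G]=-t^2G(dT+Td)G$. By H\"older's inequality and Lemma \ref{res},
\begin{align*}
\big|\langle[L,G]v,w\rangle\big|&=t^2\big|\langle TGv,d^*Gw\rangle+\langle TdGv,Gw\rangle\big|\\
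&\leq C\|N_J\|_p\|v\|_r\|w\|_r.
\end{align*}
The same estimate holds for $[L^j,G]=\sum_{m=0}^{j-1}L^m[L,G]L^{j-1-m}$, because $L$ and its adjoint are bounded pointwise by a dimensional constant.

Now write $\alpha=G\alpha+t^2dd^*G\alpha+t^2d^*Gd\alpha$ and pair each term with $L^j\beta$. The first term gives
\[\int_M[L^j,G]\alpha\wedge\beta+\int_M\big(dG\zeta+G(L^j\alpha-d\zeta)\big)\wedge\beta,\]
which has modulus at most
\[C\|N_J\|_p+\big(t^{-1}\|\zeta\|_2+\|L^j\alpha-d\zeta\|_2\big)\|\beta\|_2.\]
By Stokes's theorem, the second term contributes at most $t\|\alpha\|_2\|L^jd\beta\|_2$. The third contributes at most $t\|d\alpha\|_2\|L^j\beta\|_2$. Finally, $\|\cdot\|_2\leq\sqrt K\,\|\cdot\|$ by \eqref{dist}.
\end{proof}

\subsection{Completion of proof}
By Lemma \ref{lef}, a structure $J_0$ has the property in Theorem \ref{rigid} as soon as we can find $\alpha,\beta,\zeta$ and $t$ with
\begin{equation}\label{goal}
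\Big|\int\alpha\wedge L^j\beta\Big|>p\,\mE_t(\alpha,\beta,\zeta).
\end{equation}

Suppose first that the hard Lefschetz property fails, and let $J_0$ be arbitrary. There is a closed $k$-form $\alpha$ with $[\alpha]\neq0$ and $L^j\alpha=d\zeta$. By Poincar\'e duality, some closed $(2n-k)$-form pairs with $\alpha$ to give $1$. We can write this form as $L^j\beta$, since $L^j$ is a pointwise isomorphism on $k$-forms. Then $L^jd\beta=0$ and $\mE_t=t^{-1}\|\zeta\|\,\|\beta\|$, so \eqref{goal} holds for large $t$.

For general $M$ we transplant a large piece of the universal cover of the Kodaira--Thurston manifold times a torus. On $\RR^{2n}$, with $\omega_0=\sum dx_i\wedge dy_i$, let $\gamma=dy_2-x_1dx_2$. Since $dx_2\wedge\gamma=dx_2\wedge dy_2$, there is an $\omega_0$-compatible almost complex structure whose metric has the orthonormal coframe
\[dx_1,\ dy_1,\ dx_2,\ \gamma,\ dx_3,\ dy_3,\ \dots,\ dx_n,\ dy_n.\]
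Take $k=1$ and
\[\alpha_0=dx_2,\qquad\beta_0=\gamma,\qquad\zeta_0=(n-1)!\,\gamma\wedge dy_1\wedge\bigwedge_{i\geq3}(dx_i\wedge dy_i).\]
These forms have constant length. From $d\gamma=dx_2\wedge dx_1$ we get
\[d\alpha_0=0,\quad L^{n-1}d\beta_0=0,\quad L^{n-1}\alpha_0=d\zeta_0,\quad\alpha_0\wedge L^{n-1}\beta_0=\omega_0^n/n.\]
Fix a nonzero real $\chi\in C_c^\infty(\RR^{2n})$. Let $\chi_R$ be obtained from $\chi$ by dividing the variable $y_2$ by $R^2$ and all the other variables by $R$. The support of $\chi_R$ has volume $O(R^{2n+1})$. On this support $|dy_2|=O(R)$, so $|d\chi_R|=O(R^{-1})$. For $(\alpha,\beta,\zeta)=(\chi_R\alpha_0,\chi_R\beta_0,\chi_R\zeta_0)$ we therefore have
\[\int\alpha\wedge L^{n-1}\beta=c_1R^{2n+1},\qquad\mE_t=O\big((t^{-1}+R^{-1}+tR^{-1})R^{2n+1}\big),\]
where $c_1>0$ and the implied constant are independent of $R$ and $t$. So \eqref{goal} holds on $\RR^{2n}$ with $t=\sqrt R$ and $R$ large.

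The inequality \eqref{goal} is scale invariant. Indeed, if we multiply the symplectic form and the metric by $\delta^2$, the form $\zeta$ by $\delta^{2j}$ and $t$ by $\delta$, then both sides are multiplied by $\delta^{2j}$. For small $\delta$, a closed ball in $(\RR^{2n},\delta^2\omega_0)$ containing $\supp\chi_R$ in its interior embeds symplectically in $M$. Extend $\alpha,\beta,\zeta$ by zero. Extend the almost complex structure from a neighbourhood of $\supp\chi_R$ to some $J_0\in\mJ$, which is possible because compatible structures are sections of a bundle with contractible fibre. Then \eqref{goal} holds on $M$, and Theorem \ref{rigid} is proved.\qed

\end{document}
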